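\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\opL}{\mathcal{L}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}{Condition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\title[The optimal cost of importance sampling with restarts]{The optimal cost of importance sampling with restarts, with applications to slow--fast diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the cost of rare event simulation when the change of measure is not optimal and no importance function is available. With independent runs, the required sample size is known to be the exponential of a Kullback--Leibler divergence. We prove that if runs can be restarted from stored states, this divergence is replaced by the Chernoff information, and that no restart algorithm does better in the worst case. The estimator is unbiased and sees only terminal weights. For a diffusion in any dimension whose control differs from the zero-variance control by an energy $\Sigma$, the cost is $e^{\Sigma/8+o(\Sigma)}$. The corresponding figures are $e^{\Sigma/2}$ for independent runs and $e^{\Sigma}$ for the second moment. For periodic slow--fast diffusions in the moderate deviations regime, the optimal exponent is one eighth of the central limit variance, and it is attained without using a corrector or a subsolution.
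\end{abstract}

\maketitle

\section{Introduction}

This paper asks how much simulation a rare event requires when the optimal change of measure is unknown. Our motivating model is the slow--fast system
\begin{align}
dX^\eps_t&=\Big[\frac{\eps}{\delta}b+c\Big](X^\eps_t,Y^\eps_t)\,dt+\sqrt{\eps}\,\sigma(X^\eps_t,Y^\eps_t)\,dW_t,\label{E:SDE}\\
dY^\eps_t&=\frac1\delta\Big[\frac{\eps}{\delta}f+g\Big](X^\eps_t,Y^\eps_t)\,dt+\frac{\sqrt{\eps}}{\delta}\tau(X^\eps_t,Y^\eps_t)\,dW_t\notag
\end{align}
on $\R^n\times\R^d$, for $t\in[0,T]$, with a given initial point and a multidimensional Brownian motion $W$. As $\eps\downarrow0$, either $\eps/\delta\to\infty$ (Regime 1) or $\eps/\delta\to\gamma\in(0,\infty)$ (Regime 2). With $\bar X$ the averaged limit of $X^\eps$, the quantity to be estimated is
\begin{equation}\label{E:theta}
\theta=\E\big[e^{-h^2H(\eta^\eps_T)}\big],\qquad \eta^\eps_t=\frac{X^\eps_t-\bar X_t}{\sqrt\eps\,h},\qquad h=h(\eps)\to\infty .
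\end{equation}
Moderate deviations correspond to $\sqrt\eps\,h\to0$, and large deviations to $h=\eps^{-1/2}$.

Efficient changes of measure for \eqref{E:theta} are built from solutions or subsolutions of a Hamilton--Jacobi--Bellman equation, together with a cell problem; see \cite{DW,DSW,VW}. These are seldom available in closed form. Morse and Spiliopoulos \cite{MS} therefore proposed to use the simpler equation of the moderate deviations regime. They proved logarithmic optimality when the subsolution agrees with the value function at the initial point, and they also applied their schemes numerically to large deviations events, where no such guarantee is available. Once a scheme is suboptimal, its relative variance can be exponentially large in the error of the control \cite{HR}. One would like to know how much of this loss can be recovered without solving any equation.

For independent runs the answer is known. Chatterjee and Diaconis \cite{CD} showed that the required sample size is roughly the exponential of the Kullback--Leibler divergence between the zero-variance law and the simulation law. Refinements are given in \cite{BS,BFMS}. A simulator can do more than produce independent runs, however, since it can be restarted from a stored state. The guarantees for methods that exploit this assume that a good score for intermediate states is supplied. In splitting the score is a subsolution or an importance function \cite{DD,CMR}. In recent work on language models it is an approximate value function \cite{Roh,Gol,ZL}, and \cite{ZL} proves exponential lower bounds when that function is uninformative. To our knowledge, the best cost achievable with restarts and no score has not been determined.

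We show that it is governed by the Chernoff information \cite{Ch}. Theorem \ref{T:main} gives an unbiased estimator, for an arbitrary Markov simulator, whose cost is essentially the inverse of the product of the overlaps between the transitions of the simulation law and those of the zero-variance law. Theorem \ref{T:chernoff} turns this into an exact minimax result for $N$ transitions whose likelihood ratios are dominated by a random variable $\ell$. Theorem \ref{T:diffusion} applies it to any importance sampling scheme for \eqref{E:SDE} whose control error has energy $\Sigma$. The worst-case exponents are as follows.
\begin{center}
\begin{tabular}{|l|c|c|}
\hline
 & general simulator & diffusion\\
\hline
relative second moment & $N\log\E\ell^2$ & $\Sigma$\\
cost with independent runs & $N\,\E[\ell\log\ell]$ & $\Sigma/2$\\
cost with restarts & $-N\min_{0\le\vartheta\le1}\log\E\ell^\vartheta$ & $\Sigma/8$\\
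\hline
\end{tabular}
\end{center}
For diffusions, restarts thus reduce the sample size to its fourth root. Theorem \ref{T:slowfast} identifies the optimal exponent for a given periodic system \eqref{E:SDE}, in both regimes and with state-dependent noise.

The main difficulty is that the score must itself be estimated. Computing it by pilot runs, as in \cite{LCL}, and then splitting multiplies two exponential costs. We avoid this by a recursion in which halving the budget loses at most a factor of two in accuracy. Successor states compete in a tournament. A good state examined with a fraction $2^{-i}$ of the budget may be undervalued by a factor $2^i$. It can then be eliminated only by $2^{i-1}$ rivals with values at least as large, and their sum makes up for the loss.

Several ingredients are borrowed. The tournament is the successive halving rule of \cite{KKS}. It was applied recursively to game trees in \cite{Caz}, and was run with all initial sizes in \cite{Hyp}. Boosting crude estimates at the nodes of a tree to accurate ones goes back to \cite{SJ}. Overlap appears as a measure of efficiency in Bennett's method \cite{Ben}, which needs samples from both laws. For a Gaussian law and a weight that can be evaluated at chosen points, query complexity is studied in \cite{Gauss}. We use neither a Gaussian structure nor control over the noise.

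The optimality proved here is in the worst case, and the optimal cost is still exponential. A logarithmically optimal scheme is preferable whenever one is available. Our subexponential factors are large, and we make no claim about numerical performance.

Section \ref{S:prelim} sets up the model of computation. Section \ref{S:main} states and proves the main result, and Section \ref{S:optimal} shows that it is optimal. Section \ref{S:diffusions} treats slow--fast diffusions. Appendix \ref{S:appendix} collects three elementary lemmas.

\section{Preliminaries on importance sampling with restarts}\label{S:prelim}

\subsection{Notation and assumptions}
A \emph{simulator} consists of a Markov chain $\xi_0,\dots,\xi_K$ on standard Borel spaces, with $\xi_0$ deterministic, and a \emph{weight} $\Gamma=\Gamma(\xi_K)>0$ with $\theta=\E\Gamma<\infty$. We include the past in the state, so that $\F_k=\sigma(\xi_k)$ is a filtration. In importance sampling the chain has the simulation law, and $\Gamma$ includes the likelihood ratio. Put
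\[
M_k=M(\xi_k)=\E[\Gamma\mid\F_k],\qquad \rho_k=\frac{M_k}{M_{k-1}},\qquad \omega_k=\E[\rho_k\wedge1\mid\F_{k-1}].
\]
The zero-variance law is $\theta^{-1}\Gamma\,d\PP$, and $\rho_k$ is the density of its $k$th transition with respect to that of $\PP$. The \emph{overlap} $\omega_k$ is one minus the total variation distance between these two transitions.

\begin{condition}\label{C:main}
There are constants $V\ge2$ and $\omega\in(0,1]$ such that, almost surely,
\begin{enumerate}[(i)]
\item $\E[\rho_k^2\mid\F_{k-1}]\le V$ and $\E[\rho_k^{-1}\mid\F_{k-1}]\le V$ for $k=1,\dots,K$;
\item $\omega_1\omega_2\cdots\omega_K\ge\omega$.
\end{enumerate}
\end{condition}

Throughout, $C$ denotes a universal constant and $G$ a standard normal variable. For positive integrable random variables we write $\rho\preceq\ell$ if $\E\psi(\rho)\le\E\psi(\ell)$ for every convex $\psi$.

\subsection{Restart algorithms}

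\begin{definition}
A restart algorithm keeps a collection of stored states, initially $\{\xi_0\}$. In one step it selects a stored state of some stage $k<K$, draws a fresh successor of that state, and stores it. The algorithm may randomize. It observes only the genealogy of the stored states and the weights of those of stage $K$. Its cost is the number of steps. It solves the simulator if its output satisfies $\PP(|\hat\theta-\theta|\le\theta/2)\ge2/3$.
\end{definition}

In particular, the algorithm does not know $M$ or the transition kernels, and it cannot inspect a state. A stored state of stage $k$ has a law that is absolutely continuous with respect to that of $\xi_k$, so we ignore null sets below. If an estimator is unbiased with variance at most $\theta^2$, then the mean of $12$ independent copies solves the simulator. The mean of $\iota^{-2}$ copies has relative standard deviation at most $\iota$.

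\section{Statement and proof of the main result}\label{S:main}

\begin{theorem}\label{T:main}
Assume Condition \ref{C:main}. There is a restart algorithm, depending only on $(K,V,\omega)$, whose output satisfies
\[
\E\hat\theta=\theta,\qquad \Var\hat\theta\le\theta^2,
\]
and whose expected cost is at most
\begin{equation}\label{E:cost}
\omega^{-1}\,V^2\,(C\log V)^{14K}.
\end{equation}
\end{theorem}

\begin{remark}
The relative second moment of a single run can be as large as $V^K$. In \eqref{E:cost} the second moment of a stage enters with a power that does not grow with $K$. The cost that accumulates over the stages is that of the overlaps. In applications a stage is a block of time, chosen so that $V^2$ and $(C\log V)^{14K}$ are both negligible compared with $\omega^{-1}$ on the logarithmic scale.
\end{remark}

The proof uses the following randomized score, which is constructed in Section \ref{SS:score}.

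\begin{proposition}\label{P:score}
Assume Condition \ref{C:main}. There is a procedure which, started from any stored state $z$, makes at most $\omega^{-1}V(C\log V)^{4K}$ steps and returns $\hat M(z)>0$ such that
\[
\E\hat M(z)\le M(z),\qquad \E\big[M(z)/\hat M(z)\big]\le D:=(C\log V)^{5K}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $n_0=KDV$. Compute a score at the root and set $\Theta=\hat M(\xi_0)/n_0$. Then $\E\Theta\le\theta/n_0$ and $\E[\theta/\Theta]\le n_0D$.

Start with one particle of mass $1$ at $\xi_0$. For a particle at a nonterminal state $z$ with mass $w$, compute a fresh score $\hat M=\hat M(z)$. Replace the particle by a Poisson number, with mean $w\hat M/\Theta$, of independent successors of $z$, each of mass $\Theta/\hat M$. Let $S_k$ be the sum of $wM(z)$ over the particles of stage $k$. The output is $\hat\theta=S_K$, which involves only observed weights.

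Condition on $\Theta$, on the particles of stage $k$ and on their scores. The contributions of different particles to $S_{k+1}$ are independent compound Poisson variables. The particle $(z,w)$ contributes a mean of $wM(z)$ and a variance of
\[
\frac{w\hat M}{\Theta}\cdot\frac{\Theta^2}{\hat M^2}\,\E[M_{k+1}^2\mid\xi_k=z]\le\Theta V\,wM(z)\,\frac{M(z)}{\hat M}.
\]
Now average over the scores. Given $\Theta$, the sequence $(S_k)$ is a martingale with $S_0=\theta$, and its increments have conditional variance at most $\Theta VDS_k$. Hence $\E\hat\theta=\theta$ and
\[
\Var\hat\theta\le KVD\,\theta\,\E\Theta\le\theta^2 .
\]

Since $\E\hat M(z)\le M(z)$, the expected number of particles of stage $k+1$ is at most $\E[S_k/\Theta]=\E[\theta/\Theta]\le KD^2V$. Each particle requires one step and at most one score. Summing over the stages gives \eqref{E:cost}.
\end{proof}

\begin{remark}
For any observable $\varphi$ of the terminal state with $|\varphi|\le1$, the sum of $w\,\Gamma(z)\varphi(z)$ over the final particles is unbiased for $\E[\Gamma\varphi]$ and has variance at most $\theta^2$. The proof is the same, because $|\E[\Gamma\varphi\mid\F_k]|\le M_k$. The algorithm therefore also estimates expectations under the zero-variance law.
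\end{remark}

\subsection{Construction of the score}\label{SS:score}
Set
\[
B=\lceil\log_2(2V+2)\rceil\ge3,\qquad \Lambda=3B(B+1)^2,\qquad \kappa=\frac1{8B\Lambda}.
\]
For a state $z$ and an integer budget $m\ge0$, we define a random number $\mathsf A(z,m)$ recursively. If $z$ is terminal, then $\mathsf A(z,m)=\Gamma(z)$. Otherwise, for each $j\in\{0,\dots,m\wedge B\}$, play $3B$ independent tournaments of size $2^j$ as follows.
\begin{enumerate}[(1)]
\item Draw $2^j$ successors of $z$. They are the contenders of round $j$.
\item For $i=j,j-1,\dots,0$, call $\mathsf A(\cdot,m-i)$ once at each of the $2^i$ contenders of round $i$, with fresh randomness. Record $2^{-j}$ times the sum of the returned values. If $i\ge1$, the $2^{i-1}$ contenders with the largest values advance to round $i-1$.
\end{enumerate}
There are at most $\Lambda$ records in all. Their sum divided by $\Lambda$ is $\mathsf A(z,m)$.

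The analysis uses the integers
\[
\nu_k=\lceil\log_2(2/\omega_k)\rceil,\qquad m_0=\lceil\log_2(1/\omega)\rceil+2K,\qquad m_k=m_0-\nu_1-\dots-\nu_k .
\]
Of these, the algorithm knows only $m_0$. Condition \ref{C:main}(ii) gives $m_k\ge0$. Both $\nu_{k+1}$ and $m_{k+1}$ are functions of $\xi_k$. Since $\rho^2=(\rho\wedge1)\cdot\rho(\rho\vee1)$, the Cauchy--Schwarz inequality gives $1\le\omega_k(1+V)$, and so $\nu_k\le B$.

\begin{lemma}\label{L:halving}
Let $z$ be a state of stage $k$.
\begin{enumerate}[(i)]
\item Computing $\mathsf A(z,m)$ takes at most $2^m(2\Lambda)^{K-k}$ steps.
\item $\E\mathsf A(z,m)\le M(z)$.
\item If $m\ge m_k(z)$, then with probability at least $1-\frac1{2(B+1)}$,
\begin{equation}\label{E:key}
\mathsf A(z,m)\ge\kappa^{K-k}\,\big(1\wedge2^{\,m-m_k-B}\big)\,M(z).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
We use backward induction on $k$. All three statements are clear for $k=K$.

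(i) At most $\Lambda2^m$ successors of $z$ are drawn. Each of the at most $\Lambda$ rounds costs at most $2^i\cdot2^{m-i}(2\Lambda)^{K-k-1}$.

(ii) Condition on everything before a given round. The expected sum of the values returned in that round is at most the sum of $M$ over its contenders. This is at most the sum of $M$ over all $2^j$ successors, whose expectation is $2^jM(z)$. So every record has expectation at most $M(z)$.

(iii) Write $\nu=\nu_{k+1}(z)$ and $p=m-m_{k+1}(z)$, so that $\nu\le p\le m$. All probabilities are conditional on $\xi_k=z$, and $\rho=\rho_{k+1}$. We first find $j\le p\wedge B$ such that
\begin{equation}\label{E:level}
\PP(\rho\ge2^ja)\ge2^{-j},\qquad\text{where } a=\begin{cases}2^{-\nu}/B,& p<B,\\ 1/(4B),& p\ge B.\end{cases}
\end{equation}
If $p<B$, apply Lemma \ref{L:level} to $\E[\rho\wedge1]=\omega_{k+1}\ge2^{1-\nu}$, with $J=\nu$. If $p\ge B$, use $(\rho-t)_+\le\rho^2/(4t)$ with $t=V/2$ to get $\E[\rho\wedge t]\ge1/2$, and apply the lemma with $J=B$.

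Consider one tournament of size $2^j$. With probability at least $1-(1-2^{-j})^{2^j}\ge1/2$, some successor $z'$ has $M(z')\ge2^jaM(z)$. Fix the first such $z'$. Every budget $m-i$ used in this tournament is at least $m_{k+1}$, because $i\le j\le p$. There are at most $B+1$ rounds. By the induction hypothesis, with conditional probability at least $1/2$, in every round $i$ in which $z'$ takes part it returns at least
\[
\kappa^{K-k-1}\big(1\wedge2^{\,p-i-B}\big)M(z').
\]

Suppose that this happens, and let $i$ be the last round in which $z'$ takes part. If $i\ge1$, then $z'$ was eliminated, so $2^{i-1}$ contenders returned at least as much as $z'$. If $i=0$, then $z'$ is the only contender. In either case the record of round $i$ is at least
\[
2^{-j}\,2^{i-1}\kappa^{K-k-1}\big(1\wedge2^{\,p-i-B}\big)M(z')\ \ge\ \frac a2\,\kappa^{K-k-1}\big(1\wedge2^{\,p-B}\big)M(z).
\]
Since $p-\nu=m-m_k$, both cases of \eqref{E:level} give
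\[
\frac a2\big(1\wedge2^{\,p-B}\big)\ge\frac1{8B}\big(1\wedge2^{\,m-m_k-B}\big).
\]
Records are nonnegative, so division by $\Lambda$ yields \eqref{E:key}. Each of the $3B$ tournaments of size $2^j$ therefore secures \eqref{E:key} with probability at least $1/4$. They are independent, and $(3/4)^{3B}\le\frac1{2(B+1)}$ for $B\ge3$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:score}]
Let $\Gamma'$ be the weight of one run started from $z$, and let $\mathsf A_1,\dots,\mathsf A_{KB}$ be independent copies of $\mathsf A(z,m_0+B)$. Set
\[
\hat M(z)=\frac{\Gamma'+\mathsf A_1+\dots+\mathsf A_{KB}}{KB+1}.
\]
Lemma \ref{L:halving}(ii) gives $\E\hat M(z)\le M(z)$. Since $m_k\le m_0$, part (iii) shows that some $\mathsf A_i$ is at least $\kappa^KM(z)$, except with probability $2^{-KB}\le V^{-K}$. On the exceptional event we use $\Gamma'$, which is independent of it and satisfies $\E[M(z)/\Gamma']\le V^K$ by Condition \ref{C:main}(i). Thus
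\[
\E\big[M(z)/\hat M(z)\big]\le(KB+1)(\kappa^{-K}+1)\le(CB)^{5K}.
\]
By part (i), the number of steps is at most $K+KB\,2^{m_0+B}(2\Lambda)^K\le\omega^{-1}V(CB)^{4K}$. Finally, $B\le C\log V$.
\end{proof}

\section{On the optimality of the exponent}\label{S:optimal}

Let $\ell$ be a positive, nonconstant random variable with $\E\ell=1$, $\E\ell^2<\infty$ and $\E\ell^{-1}<\infty$. Define
\[
\mathsf C=-\min_{0\le\vartheta\le1}\log\E\ell^\vartheta,\qquad \mathsf D=\E[\ell\log\ell].
\]
These are the Chernoff information and the Kullback--Leibler divergence of a pair of laws with likelihood ratio $\ell$. Let $\mathcal C_N(\ell)$ be the class of simulators with $N$ stages such that $\rho_k\preceq\ell$ conditionally on $\F_{k-1}$, for every $k$. This says that no transition separates the zero-variance law from the simulation law better than $\ell$ does, in the sense of Blackwell \cite{Bl}.

\begin{theorem}\label{T:chernoff}
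There is a constant $C_\ell$ such that the following hold for all $N\ge2$.
\begin{enumerate}[(i)]
\item One restart algorithm is unbiased with variance at most $\theta^2$ on all of $\mathcal C_N(\ell)$, and has expected cost at most $\exp(N\mathsf C+C_\ell\sqrt{N\log N})$.
\item Every restart algorithm that solves all of $\mathcal C_N(\ell)$ has expected cost at least $e^{N\mathsf C}/12$ on some member.
\item If such an algorithm uses only independent complete runs, its expected cost is at least $\exp(N\mathsf D-C_\ell\sqrt N)$ on some member.
\end{enumerate}
\end{theorem}

\begin{remark}
For $\ell=e^{G-1/2}$ we have $\mathsf C=1/8$, $\mathsf D=1/2$ and $\log\E\ell^2=1$. The assumption $L^{-1}\le\rho_k\le L$ describes the class $\mathcal C_N(\ell)$ with $\ell\in\{L^{-1},L\}$, and the optimal cost is then $\big((L+1)/(2\sqrt L)\big)^{N+o(N)}$. The lower bound of order $L^{2N/3}$ in \cite{ZL} concerns a different class, in which the ratio bound is imposed on a supplied approximation and not on $M$.
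\end{remark}

The lower bounds rest on the following comparison.

\begin{lemma}\label{L:two}
Let $\Gamma_0,\Gamma_1$ be weights on the same chain whose means differ by a factor of at least $4$, and suppose that an algorithm solves both. If $\Gamma_0\equiv1$, or if the algorithm uses only independent complete runs, then its expected cost on $\Gamma_0$ is at least $1/(3\PP(\Gamma_0\ne\Gamma_1))$.
\end{lemma}

\begin{proof}
Run the algorithm on both weights with the same randomness. No output is correct for both, so the outputs differ with probability at least $1/3$. For this to happen, the run on $\Gamma_0$ must draw a terminal state at which $\Gamma_0\ne\Gamma_1$. If $\Gamma_0\equiv1$, the choices made in that run depend only on the algorithm's own coins. Given the coins, each terminal state has the law of $\xi_K$, and a union bound applies. For independent runs, use Wald's identity.
\end{proof}

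\begin{proof}[Proof of Theorem \ref{T:chernoff}]
Let $L_r$ denote the product of $r$ independent copies of $\ell$.

(i) Group the stages into $K=\lceil N/r\rceil$ blocks of length at most $r$. If $\psi$ is convex, then so are $\rho\mapsto\psi(x\rho)$ and $x\mapsto\E\psi(x\ell)$. Conditioning backward through a block therefore shows that its ratio is conditionally dominated by $L_r$. So Condition \ref{C:main} holds for the blocks, with $\log V\le C_\ell r$ and $\omega=(\E[L_r\wedge1])^K$.

The minimizer $\vartheta$ in the definition of $\mathsf C$ lies in $(0,1)$. Under the law $\tilde\PP$ tilted by $\ell^\vartheta$, the variable $\log\ell$ is centered and nondegenerate and has all moments. By the Berry--Esseen theorem, $\tilde\PP(|\log L_r|\le A)\ge r^{-1/2}$ for a suitable constant $A$ and all large $r$. Hence, for some $c_\ell>0$ and all $r$,
\[
\E[L_r\wedge1]=e^{-r\mathsf C}\,\tilde\E\big[L_r^{1-\vartheta}\wedge L_r^{-\vartheta}\big]\ge e^{-r\mathsf C}\,\tilde\E e^{-|\log L_r|}\ge c_\ell\,r^{-1/2}e^{-r\mathsf C}.
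\]
A block costs at most $r$ steps. Theorem \ref{T:main} now bounds the expected cost by $\exp(N\mathsf C+C_\ell(r+K\log r))$. Take $r=\lceil\sqrt{N\log N}\rceil$.

(ii) Let the chain consist of $N$ independent copies of $\ell$. By Lemma \ref{L:crossing}, the weights $\Gamma_0=1$ and $\Gamma_1=1\vee4L_N$ both give members of $\mathcal C_N(\ell)$. We have $\E\Gamma_1\ge4$, and $\PP(4L_N>1)\le4e^{-N\mathsf C}$ by Markov's inequality for $L_N^\vartheta$. Apply Lemma \ref{L:two}.

(iii) Take $\Gamma_0=L_N$ and $\Gamma_1=L_N\wedge t$, which are again covered by Lemma \ref{L:crossing}. Under $\mathbb Q=L_N\,d\PP$, the variable $\log L_N$ has mean $N\mathsf D$ and variance $O(N)$. By Chebyshev's inequality we can choose $t=\exp(N\mathsf D-O(\sqrt N))$ with $\mathbb Q(L_N\le8t)\le1/8$. Then $\E\Gamma_1=\E_{\mathbb Q}[1\wedge(t/L_N)]\le1/4$, while $\PP(\Gamma_0\ne\Gamma_1)\le1/t$. Apply Lemma \ref{L:two}.
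\end{proof}

\section{Applications to slow--fast diffusions}\label{S:diffusions}

In this section the stages are the intervals of a deterministic partition of $[0,T]$, and $H$ is bounded. One step costs no more than one trajectory.

\subsection{Improving an arbitrary importance sampling scheme}
Fix $\eps$, $\delta$ and $h$, and suppose that \eqref{E:SDE} has a unique strong solution. Let $u$ be an adapted control such that
\[
\frac{d\tilde\PP}{d\PP}=\mathcal E\Big(h\int u\cdot dW\Big)_T
\]
defines a probability measure, where $\mathcal E$ is the stochastic exponential. For example, $u$ may be zero, or the subsolution-based control of \cite{MS}. The scheme simulates under $\tilde\PP$ and uses the weight $\Gamma=e^{-h^2H(\eta^\eps_T)}\,d\PP/d\tilde\PP$. The zero-variance control $u^*$ is defined by the martingale representation
\[
\E\big[e^{-h^2H(\eta^\eps_T)}\mid\F_t\big]=\theta\,\mathcal E\Big(h\int u^*\cdot dW\Big)_t .
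\]

\begin{theorem}\label{T:diffusion}
Suppose that $|u_t-u^*_t|\le\Delta(t)$ for a deterministic function $\Delta$, and that
\[
\Sigma=h^2\int_0^T\Delta(t)^2\,dt\in[2,\infty).
\]
There is a restart algorithm for the scheme, depending only on $h\Delta$, that is unbiased for $\theta$ with variance at most $\theta^2$ and has expected cost at most
\[
\exp\big(\Sigma/8+C\sqrt{\Sigma\log\Sigma}\big).
\]
The constant $C$ does not depend on the dimensions, the coefficients, $\eps$ or $\delta$.
\end{theorem}

\begin{proof}
Let $\tilde W=W-h\int u\,dt$, which is a Brownian motion under $\tilde\PP$. Bayes' formula gives
\[
\tilde\E[\Gamma\mid\F_t]=\theta\,\mathcal E\Big(h\int(u^*-u)\cdot d\tilde W\Big)_t .
\]
Divide $[0,T]$ into $N=\lceil\Sigma\rceil$ intervals, on each of which $h^2\int\Delta^2\le1$. By Lemma \ref{L:gauss}(ii), the resulting simulator belongs to $\mathcal C_N(e^{G-1/2})$. Apply Theorem \ref{T:chernoff}(i).
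\end{proof}

If $|u-u^*|=\Delta$, then the scheme itself has relative second moment $e^\Sigma$ and Kullback--Leibler divergence $\Sigma/2$.

\subsection{The optimal exponent in the moderate deviations regime}
We now take $u=0$ and compute the optimal exponent for a given system. Write $\beta=\sqrt\eps\,h$.

\begin{condition}\label{C:periodic}
The dimensions are fixed, $h\to\infty$ and $\beta\to0$. The coefficients of \eqref{E:SDE} are smooth, periodic in $y$, and bounded together with their derivatives. The matrix $\tau\tau^\T$ is uniformly positive definite. In Regime 1, $\delta/\eps=o(\beta)$ and $\bar b=0$. In Regime 2, $\eps/\delta-\gamma=o(\beta)$.
\end{condition}

Here $\opL_1=f\cdot\nabla_y+\frac12\tau\tau^\T:\nabla_y^2$ and $\opL_2=\gamma\opL_1+g\cdot\nabla_y$. In Regime $i$, a bar denotes the average over the torus against the invariant measure of $\opL_i$, with $x$ frozen. Poisson equations for $\opL_i$ with centered smooth data have centered solutions that are smooth with bounded derivatives \cite{BLP}. Following \cite{MS17}, define $\chi$ and $\lambda$ by
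\begin{align*}
\opL_1\chi&=-b,& \lambda&=c+(\nabla_y\chi)g&&\text{in Regime 1},\\
\opL_2\chi&=-(\lambda-\bar\lambda),& \lambda&=c+\gamma b&&\text{in Regime 2}.
\end{align*}
Set $\alpha=\sigma+(\nabla_y\chi)\tau$ and $q=\overline{\alpha\alpha^\T}$. The averaged equation is $d\bar X_t=\bar\lambda(\bar X_t)\,dt$. Let $\Psi(t,s)$ be the fundamental matrix of its linearization along $\bar X$. For a unit vector $e$, put
\[
v(t)=\int_0^te^\T\Psi(T,s)\,q(\bar X_s)\,\Psi(T,s)^\T e\,ds,\qquad \varsigma^2=v(T).
\]
Thus $\varsigma^2$ is the central limit variance of $\langle e,X^\eps_T-\bar X_T\rangle/\sqrt\eps$.

\begin{theorem}\label{T:slowfast}
Assume Condition \ref{C:periodic} and $\varsigma>0$, and fix $A\ge\varsigma^2$. Consider the weights
\[
\Gamma=\exp\big(-h^2H(\langle e,\eta^\eps_T\rangle)\big),\qquad H:\R\to[-A,A]\ \text{ $1$-Lipschitz}.
\]
Let $\mathrm{cost}(\eps)$ be the infimum of the worst-case expected cost, taken over partitions and over restart algorithms that solve all of these weights. Then
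\[
\lim_{\eps\downarrow0}\frac{1}{h^2}\log\mathrm{cost}(\eps)=\frac{\varsigma^2}{8}.
\]
If only independent runs are allowed, the lower limit is at least $\varsigma^2/2$.
\end{theorem}

The algorithm that attains this exponent uses the system only through $\varsigma^2$ and an upper bound for $v'$.

\begin{proof}
Call a family of events \emph{negligible} if $h^{-2}\log$ of their probabilities tends to $-\infty$. Below, each $o(\cdot)$ is bounded by a deterministic quantity of that order, uniformly in $t$ and $H$.

\emph{Step 1: martingale approximation.} Let $F(t,x,y)$ be smooth, periodic in $y$ and bounded with its derivatives, and let $\opL_i\phi=-(F-\bar F)$. Apply It\^o's formula to $(\delta^2/\eps)\phi$ in Regime 1 and to $\delta\phi$ in Regime 2. This gives
\begin{equation}\label{E:avg}
\int_0^t(F-\bar F)(s,X^\eps_s,Y^\eps_s)\,ds=\sqrt\eps\int_0^tk_s\,dW_s+o(\beta),
\end{equation}
where $k=o(1)$ in Regime 1 and $k=(\nabla_y\phi)\tau+o(1)$ in Regime 2. In Regime 1, It\^o's formula also gives
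\[
d(X^\eps+\delta\chi)=(\lambda+O(\eps))\,dt+\sqrt\eps\,(\alpha+o(1))\,dW .
\]
Using \eqref{E:avg} with $F=\lambda$, we obtain in both regimes
\[
\eta^\eps_t=\int_0^t\frac{\bar\lambda(X^\eps_s)-\bar\lambda(\bar X_s)}{\beta}\,ds+\frac1h\int_0^t\tilde\alpha_s\,dW_s+o(1),\qquad \tilde\alpha_s=\alpha(X^\eps_s,Y^\eps_s)+o(1).
\]
By Gronwall's lemma and the exponential martingale inequality, the event $\{\sup_t|\eta^\eps_t|>\beta^{-1/4}\}$ is negligible. Outside it, the first integrand equals $\nabla\bar\lambda(\bar X_s)\eta^\eps_s+O(\beta^{1/2})$. Variation of constants then yields
\[
\langle e,\eta^\eps_T\rangle=h^{-1}U_T+o(1),\qquad U_t=\int_0^te^\T\Psi(T,s)\tilde\alpha_s\,dW_s .
\]
Apply \eqref{E:avg} to $F=|\alpha^\T\Psi(T,s)^\T e|^2$. The supremum of the stochastic integral term exceeds $\sqrt\beta$ only on a negligible event, because $\beta/\eps=h^2/\beta$. Hence there is $r=r(\eps)>0$, tending to $0$, such that $\sup_t|\langle U\rangle_t-v(t)|\le r$ outside a negligible event.

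\emph{Step 2: a Gaussian comparison weight.} Fix $K$, and let $t_k=kT/K$ and $s_k=v(t_k)-v(t_{k-1})+2r$. Let $U^k$ be the increment of $U$ on $[t_{k-1},t_k]$, stopped when its quadratic variation reaches $s_k$. Adjoin an independent standard normal $\zeta_k$ to the state of stage $k$. This does not affect a restart algorithm. Set
\[
G_k=U^k+(s_k-\langle U^k\rangle)^{1/2}\zeta_k .
\]
By Lemma \ref{L:gauss}(i), $G_k$ is $N(0,s_k)$ and independent of $\F_{k-1}$. Outside a negligible event we have $U^k=U_{t_k}-U_{t_{k-1}}$, $s_k-\langle U^k\rangle\le4r$ and $|\zeta_k|\le r^{-1/4}h$ for all $k$. So there is a negligible event $E$ outside which
\begin{equation}\label{E:gauss}
\langle e,\eta^\eps_T\rangle=h^{-1}(G_1+\dots+G_K)+o(1).
\end{equation}

Let $\Gamma'=\exp(-h^2H(h^{-1}\sum_kG_k))$. The logarithm of $\E[\Gamma'\mid\F_k]$ is an $h$-Lipschitz function of $G_1+\dots+G_k$. By Lemma \ref{L:gauss}(iii), the $k$th ratio of $\Gamma'$ is conditionally dominated by $\exp(h\sqrt{s_k}\,G-h^2s_k/2)$. Its overlap is therefore at least
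\[
2\PP\big(G>h\sqrt{s_k}/2\big)=e^{-h^2(s_k/8+o(1))},
\]
and its conditional moments of orders $2$ and $-1$ are at most $e^{h^2s_k}$.

\emph{Step 3: the upper bound.} Let $\Gamma''$ equal $\Gamma$ outside $E$ and $\Gamma'$ on $E$. By \eqref{E:gauss}, $|\log(\Gamma''/\Gamma')|=o(h^2)$ everywhere. The same bound passes to conditional expectations and to their ratios. So, for any $\iota>0$ and small $\eps$, the weight $\Gamma''$ satisfies Condition \ref{C:main} with
\[
\omega=e^{-h^2(\varsigma^2/8+\iota)},\qquad V=e^{h^2(T\sup v'/K+\iota)}.
\]
Average $100$ copies of the estimator of Theorem \ref{T:main}, and abort after $n_1$ steps, where $n_1$ is $10^4$ times \eqref{E:cost}. For the weight $\Gamma''$, this has relative error at most $1/4$ with probability at least $0.83$.

The runs on $\Gamma$ and on $\Gamma''$ coincide unless a terminal state in $E$ is drawn. Let $\mu_k$ be the expected sum of $\PP(E\mid\xi_k=z)$ over the stored states $z$ of stage $k$. No state is used more than $n_1$ times, so $\mu_{k+1}\le n_1\mu_k$. The runs therefore differ with probability at most $n_1^K\PP(E)$, which tends to $0$ because $\log n_1=O(h^2)$. Also $\E\Gamma''/\E\Gamma\to1$, since $H$ is bounded and $E$ is negligible. The algorithm thus solves $\Gamma$ for small $\eps$, and
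\[
\limsup_{\eps\downarrow0}h^{-2}\log\mathrm{cost}(\eps)\le\frac{\varsigma^2}{8}+\frac{2T\sup v'}{K}+3\iota .
\]
Let $\iota\to0$ and $K\to\infty$.

\emph{Step 4: the lower bounds.} By \eqref{E:gauss}, for $x>0$,
\[
\PP(\langle e,\eta^\eps_T\rangle>x)=\exp\big(-h^2(x^2/(2\varsigma^2)+o(1))\big).
\]
Let $\iota>0$ be small and $s=\varsigma^2/2-\iota$. Compare $H_0=0$ with $H_1(x)=-((x-s)_+\wedge\varsigma^2)$. The event $\langle e,\eta^\eps_T\rangle>\varsigma^2$ alone contributes $e^{h^2(\iota-o(1))}$ to the mean of the second weight. The two weights differ only when $\langle e,\eta^\eps_T\rangle>s$. Lemma \ref{L:two} gives the exponent $s^2/(2\varsigma^2)$, which tends to $\varsigma^2/8$ as $\iota\to0$.

For independent runs, compare $H_0(x)=-(x_+\wedge\varsigma^2)$ with $H_1(x)=-(x_+\wedge(\varsigma^2-\iota))$. By \eqref{E:gauss}, the means have exponents $\varsigma^2/2$ and $\varsigma^2/2-\iota^2/(2\varsigma^2)$. Lemma \ref{L:two} gives the exponent $(\varsigma^2-\iota)^2/(2\varsigma^2)$, which tends to $\varsigma^2/2$.
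\end{proof}

\subsection{Example: full access to the model in high dimension}
In low dimension, an algorithm that knows the coefficients and inspects the states can beat these lower bounds, as \cite{MS} shows. In high dimension even full access does not improve the constant in Theorem \ref{T:diffusion}. Consider $n$ independent copies of
\[
dX^i_t=Y^i_t\,dt+\sqrt\eps\,dW^{i,1}_t,\qquad dY^i_t=-\frac{\eps}{\delta^2}Y^i_t\,dt+\frac{\sqrt\eps}{\delta}\,dW^{i,2}_t,
\]
started at the origin. Then $\eta^{\eps,i}_T=h^{-1}\int_0^Tk(t)\cdot dW^i_t$ for a deterministic kernel $k$. Put $\varsigma_\eps^2=\int_0^T|k|^2dt$ and $\Sigma=h^2\varsigma_\eps^2$, and suppose that $\Sigma>6$.

Let $H:\R^n\to\R$ be bounded and $1$-Lipschitz. Then $-h^{-2}\log\E[e^{-h^2H(\eta^\eps_T)}\mid\F_t]$ is a $1$-Lipschitz function of $\E[\eta^\eps_T\mid\F_t]$. Hence $|u^*_t|\le|k(t)|$, and Theorem \ref{T:diffusion} with $u=0$ gives the cost $e^{\Sigma/8+o(\Sigma)}$ for every $n$.

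Now allow any randomized algorithm that knows the dynamics and evaluates $H$ and its derivatives at points of its choice. We claim that, for large $n$, solving all such $H$ requires at least $e^{\Sigma/8}/14$ evaluations in expectation. The argument is the usual one with a hidden direction. Let $\Pi$ be the projection onto the ball of radius $\varsigma_\eps\sqrt n/h$, and let $s=\varsigma_\eps^2/2-3/h^2$. For a unit vector $e$, set
\[
H_e(x)=-\big((\langle e,\Pi x\rangle-s)_+\wedge\varsigma_\eps^2\big).
\]
The corresponding value of $\theta$ does not depend on $e$. As $n\to\infty$, $\langle e,\Pi\eta^\eps_T\rangle$ converges in law to $\varsigma_\eps G/h$, so this value has a limit of at least
\[
\E\big[e^{\sqrt\Sigma\,G-h^2s};\,G\le\sqrt\Sigma\big]=e^3/2>4 .
\]
For $e$ uniform on the sphere, $\PP(e_1\ge t)\le e^{-nt^2/2}$ \cite[Lemma 2.2]{Ball}. A query chosen independently of $e$ therefore distinguishes $H_e$ from $0$ with probability at most $\exp(-h^2s^2/(2\varsigma_\eps^2))\le e^{3/2-\Sigma/8}$. The claim follows as in Lemma \ref{L:two}, after averaging over $e$.

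\appendix
\section{Some auxiliary lemmas}\label{S:appendix}

\begin{lemma}\label{L:level}
Let $\rho\ge0$ and $t>0$ satisfy $\E[\rho\wedge t]\ge a_0>0$, and let $J$ be an integer with $2^J\ge2t/a_0$. Then there is $j\in\{1,\dots,J\}$ such that
\[
\PP\big(\rho\ge2^ja_0/(2J)\big)\ge2^{-j}.
\]
\end{lemma}

\begin{proof}
Otherwise the nonincreasing rearrangement of $\rho$ on $(0,1)$ is less than $2^ja_0/(2J)$ on $(2^{-j},2^{1-j})$ for every $j\le J$. Integrating gives $\E[\rho\wedge t]<t2^{-J}+J\cdot a_0/(2J)\le a_0$, a contradiction.
\end{proof}

\begin{lemma}\label{L:gauss}
Let $U$ be the increment of a continuous local martingale over a time interval, and suppose that its quadratic variation satisfies $\langle U\rangle\le s$. Let $\zeta$ be an independent standard normal variable. Conditionally on the beginning of the interval,
\begin{enumerate}[(i)]
\item $\tilde U=U+(s-\langle U\rangle)^{1/2}\zeta$ has the law $N(0,s)$;
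\item $\exp(U-\langle U\rangle/2)\preceq\exp(\sqrt s\,G-s/2)$.
\end{enumerate}
Moreover,
\begin{enumerate}[(i)]
\setcounter{enumi}{2}
\item if $F:\R\to\R$ is $L$-Lipschitz, then $e^{F(G)}/\E e^{F(G)}\preceq\exp(LG-L^2/2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The complex exponential martingale is bounded, so for real $x$,
\[
\E e^{ix\tilde U}=e^{-x^2s/2}\,\E e^{ixU+x^2\langle U\rangle/2}=e^{-x^2s/2}.
\]
This is (i). Integrating $e^{\tilde U-s/2}$ over $\zeta$ gives $e^{U-\langle U\rangle/2}$, so (ii) follows from Jensen's inequality. For (iii), write $G=W_1$ with $W$ a Brownian motion. The logarithm of $\E[e^{F(W_1)}\mid W_t]$ is $L$-Lipschitz in $W_t$. By It\^o's formula, this martingale is a constant times the stochastic exponential of an integral with quadratic variation at most $L^2$. Apply (ii).
\end{proof}

\begin{lemma}\label{L:crossing}
Let $\phi:(0,\infty)\to(0,\infty)$ be nondecreasing, with $\phi(x)/x$ nonincreasing. Then the chain of $N$ independent copies of $\ell$, with the weight $\phi(L_N)$, belongs to $\mathcal C_N(\ell)$.
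\end{lemma}

\begin{proof}
The functions $\phi_k(x)=\E\phi(xL_{N-k})$ have the same two monotonicity properties, which also make them continuous. Given $L_{k-1}=x$, we have $\rho_k=\pi(\ell)$ with $\pi(y)=\phi_k(xy)/\phi_{k-1}(x)$. Since $\E\pi(\ell)=\E\ell$, there is $y_0$ with $\pi(y_0)=y_0$. The monotonicity properties imply that $\pi(y)$ lies between $y$ and $y_0$ for every $y$. If $\psi$ is convex and $\psi'(y_0)$ is a subgradient at $y_0$, it follows that
\[
\psi(y)-\psi(\pi(y))\ge\psi'(y_0)\,(y-\pi(y)).
\]
Put $y=\ell$ and take expectations.
\end{proof}

\end{document}
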